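\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4wide,amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Se}{\mathcal{S}}
\newcommand{\Ba}{\mathcal{B}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\Ra}{\mathcal{R}}
\newcommand{\Te}{\mathcal{T}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Sing}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Multi-Base Representations in Arbitrary Bases]{Multi-Base Representations in Arbitrary Bases: Complete Asymptotics and the Optimal Error Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multi-base representation writes an integer as a sum of digits times products of powers of several bases. Krenn, Ralaivaosaona and Wagner estimated the number $P(n)$ of representations of $n$ for pairwise coprime bases and the digits $0,\dots,d-1$. We give a complete asymptotic expansion of $P(n)$ for every finite set of non-negative digits and every finite set of bases that are not all powers of one integer. If the bases have a common factor, then a singular series appears and a local--global principle holds. We also determine how closely a smooth function can approximate $P(n)$. The threshold for the relative error is $\exp(-\theta(\log n)^k)$, with an explicit integer $k$ and, outside one degenerate family, an explicit constant $\theta$. As an application, we prove one conjecture of Ding, Liu and Wang and disprove another.
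\end{abstract}

\maketitle

\section{Introduction and Background}

In the binary system, the place values are the powers of $2$ and every integer has one expansion. A \emph{multi-base numeral system} has many more place values, for instance all numbers $2^\alpha3^\beta5^\gamma$. Integers then have many expansions, and this freedom is used to speed up arithmetic in cryptography. The number $P(n)$ of expansions of $n$ measures the redundancy of the system.

Krenn, Ralaivaosaona and Wagner~\cite{KRW} found the leading terms of $\log P(n)$ for pairwise coprime bases and consecutive digits. This leaves two questions. What happens in a general system, such as the one with bases $6$, $10$, $15$, or the one with bases $12$ and $18$? And how precise can an asymptotic formula for $P(n)$ be? There is a limit, because $P(n)$ depends slightly on the residues of $n$ modulo the bases. Theorem~\ref{thm:expansion} answers the first question, and Theorem~\ref{thm:optimal} locates this limit.

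Section~\ref{sec:existing} fixes the terminology and reviews earlier work, and Section~\ref{sec:main} states the results. The proofs take up Sections~\ref{sec:gf} to~\ref{sec:mono}. Section~\ref{sec:conclusion} describes what remains open.

\section{Terminology and Existing Results}\label{sec:existing}

A multi-base system consists of the following data.
\begin{itemize}
\item A finite set $\Ba$ of integers greater than $1$, the \emph{bases}. They generate a multiplicative monoid $\Se=\langle\Ba\rangle$. Its \emph{rank} $m$ is the largest number of multiplicatively independent bases. We fix independent bases $p_1,\dots,p_m$ and put $g=\gcd\Ba$.
\item A \emph{digit set} $\Di$ of $d\ge2$ non-negative integers, one of which is $0$. We assume $\gcd\Di=1$, since a common factor can be divided out. The set $\{0,1,\dots,d-1\}$ is called \emph{canonical}.
\end{itemize}
We let $P(n)$ be the number of solutions of
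\[
 n=\sum_{h\in\Se}a_hh,\qquad a_h\in\Di,
\]
and call $n$ \emph{representable} if $P(n)>0$.

For the bases $2$ and $p$ (odd) and the digits $0$ and $1$, the function $P(n)$ counts partitions into powers of $p$. This is Mahler's partition problem~\cite{Mahler}, for which de Bruijn~\cite{deBruijn} and Pennington~\cite{Pennington} obtained precise formulas with a periodic fluctuation. For related products over the powers of a single base, Dumas and Flajolet~\cite{DF} found a second kind of periodicity, caused by roots of unity. General theorems of Meinardus type, such as~\cite{DT,OY}, require a Dirichlet series with a positive pole and do not apply to a set as thin as $\Se$.

The closest earlier work is~\cite{KRW}, where the bases are pairwise coprime and the digits are canonical. For $m\ge3$, its Theorem~1 gives the terms
\begin{equation}\label{eq:KRW}
 C_0(\log n)^m+C_1(\log n)^{m-1}\log\log n+C_2(\log n)^{m-1}
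\end{equation}
of $\log P(n)$. For $m=2$, its Theorem~2 gives $P(n)$ up to a bounded factor $K(n)$. Both are deduced from a formula with an implicit saddle point and relative error $\Oh((\log n)^{-(m-1)/5})$, see~\cite[Lemma~4]{KRW}.

For two coprime bases and $\Di=\{0,1\}$, Birch~\cite{Birch} proved that all large integers are representable; see Cassels~\cite{Cassels} and Bergelson and Simmons~\cite{BS} for generalizations. In Birch's setting, with both bases greater than $2$, Ding, Liu and Wang~\cite[Conjectures~3 and~4]{DLW} conjectured that $P(n+1)-P(n)$ changes sign infinitely often, and also that it vanishes infinitely often.

\section{Main Results}\label{sec:main}

Our only standing assumption is $m\ge2$. It cannot be dropped: for the base $2$ and the digits $0,1,2$, the average of $P$ grows like a power of $n$, but $P(2^j-1)=1$ for all $j$.

All constants may depend on $\Ba$ and $\Di$. The letters $c$ and $C$ denote positive constants that may change from line to line. We write $e(y)=e^{2\pi iy}$ and $\Te[X]=\Te\cap[1,X]$, and $\|y\|$ is the distance from $y$ to $\Z$. Put
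\[
 A(z)=\sum_{a\in\Di}z^a,\qquad F(z)=\sum_{n\ge0}P(n)z^n=\prod_{h\in\Se}A(z^h),
\]
\[
 D(s)=\sum_{h\in\Se}h^{-s},\qquad Y(s)=\int_0^\infty t^{s-1}\log A(e^{-t})\,dt .
\]
For independent bases $D(s)=\prod_j(1-p_j^{-s})^{-1}$, and for canonical digits $Y(s)=\Gamma(s)\zeta(s+1)(1-d^{-s})$. Using the meromorphic continuations from Section~\ref{sec:gf}, define
\[
 Q(x)=\Res_{s=0}Y(s)D(s)e^{sx},\qquad \Psi(x)=\sum_{\chi}\Res_{s=\chi}Y(s)D(s)e^{sx},
\]
where $\chi$ runs over the non-zero poles of $D$. We will see that $|\Se[X]|\sim\gamma(\log X)^m$ with $\gamma>0$, that $Q$ is a polynomial of degree $m$ with leading coefficient $\kappa=\gamma\log d$, and that $\Psi$ is a sum of analytic functions with periods $\log p$, $p\in\Ba$. For large $x$, let $\xi=\xi(x)$ be the largest real solution of $e^\xi Q'(\xi)=x$, and set
\[
 M_0(x)=\frac{\exp\bigl(Q(\xi)+Q'(\xi)-\xi+\Psi(\xi)\bigr)}{\sqrt{2\pi Q'(\xi)}}.
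\]
Finally, let $\Ra=\Z[1/g]/\Z$, and define the \emph{singular series}
\[
 \Sing(n)=\sum_{y\in\Ra}\sigma(y)e(-ny),\qquad \sigma(y)=\prod_{h\in\Se}\frac{A(e(hy))}{d}.
\]
If $g=1$, then $\Ra=\{0\}$ and $\Sing(n)=1$.

\begin{thm}\label{thm:expansion}
There is a modulus $N$ such that, on each residue class modulo $N$, either $P$ and $\Sing$ vanish identically or $\Sing$ lies between two positive constants. There are polynomials $\Psi_1,\Psi_2,\dots$ in the derivatives of $\Psi$ such that, for every fixed $J\ge1$,
\[
 P(n)=\Sing(n)M_0(n)\Bigl(1+\sum_{j=1}^{J-1}\frac{\Psi_j(\xi)}{\xi^j}+\Oh(\xi^{-J})\Bigr)
\]
as $n\to\infty$, where $\xi=\xi(n)\sim\log n$.
\end{thm}

In particular, a large integer is representable if and only if it is congruent modulo $N$ to a representable integer. Eliminating $\xi$ gives the following.

\begin{cor}\label{cor:explicit}
There is a polynomial $Q^*$ in two variables such that, for representable $n\to\infty$,
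\[
 \log P(n)=Q^*(\log n,\log\log n)+\Psi\Bigl(\log\frac{n}{m\kappa(\log n)^{m-1}}\Bigr)+\log\Sing(n)+o(1).
\]
\end{cor}

For $m=2$, this identifies the factor $K(n)$ of~\cite{KRW}. For $m\ge3$, the term following~\eqref{eq:KRW} is
\begin{equation}\label{eq:next}
 \tfrac12m(m-1)^3\kappa(\log n)^{m-2}(\log\log n)^2 .
\end{equation}
Thus the error term $\Oh((\log n)^{m-2}\log\log n)$ stated in the arXiv version of~\cite[Theorem~1]{KRW} needs one more factor $\log\log n$.

We now go beyond all powers of $\log n$. A \emph{smooth main term} is a function $M$ with $M(n)\sim M_0(n)$ that is holomorphic and satisfies $|M(x)|\le\exp(C(\log|x|)^m)$ in some region
\begin{equation}\label{eq:region}
 \Re x>x_0,\qquad|\Im x|<(\Re x)^\rho\qquad(0<\rho<1).
\end{equation}
We will show that, for $0<\omega\le\frac12$, one such function is
\[
 M_\omega(x)=\int_{-x^{-\omega}}^{x^{-\omega}}F(e^{-t})e^{xt}\,dy,\qquad t=e^{-\xi(x)}-2\pi iy .
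\]
For canonical digits, Lemma~\ref{lem:mellin} gives an exact formula for this integrand.

The error is governed by the quotients
\[
 G_y(t)=\frac{F(e(y)e^{-t})}{F(e^{-t})}=\prod_{h\in\Se,\ hy\notin\Z}\frac{A(e(hy)e^{-ht})}{A(e^{-ht})}\qquad(y\in\mathbb Q/\Z).
\]
Call a fraction $y$ with reduced denominator $q>1$ \emph{critical} if every base is either divisible by $q$ or coprime to $q$, and both kinds of bases occur. There are finitely many critical fractions modulo $1$. Let $\Se_q$ be generated by the bases coprime to $q$, and let $\mathcal U_q$ be its image in $(\Z/q\Z)^\times$. Its rank $\nu$ satisfies $1\le\nu\le m-1$, and $|\Se_q[X]|\sim\gamma_q(\log X)^\nu$. For critical $y$, set
\[
 (k_y,\theta_y)=
 \begin{cases}
 \displaystyle\Bigl(\nu,\ \frac{\gamma_q}{|\mathcal U_q|}\sum_{b\in\mathcal U_q}\log\frac{d}{|A(e(by))|}\Bigr)&\text{if }A(e(y))\ne0,\\[3ex]
 \displaystyle\Bigl(\nu+1,\ \frac{\mu\gamma_q}{\nu+1}\Bigr)&\text{if $e(y)$ is a zero of $A$ of order $\mu\ge1$.}
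 \end{cases}
\]
For $y\in\Ra\setminus\{0\}$, let $k_y=1$, and let $\theta_y$ be the order of the zero of $G_y(t)-G_y(0)$ at $t=0$. Let $(k,\theta)$ be the lexicographically smallest of all these pairs. There is at least one pair: if $g=1$, then $1/\ell$ is critical for each prime factor $\ell$ of a base. We have $1\le k\le m$ and $\theta>0$.

\begin{thm}\label{thm:optimal}
Consider the estimate
\begin{equation}\label{eq:optimal}
 P(n)=M(n)\Bigl(\Sing(n)+\Oh\bigl(\exp(-\vartheta(\log n)^k)\bigr)\Bigr).
\end{equation}
\begin{enumerate}
\item[(a)] Suppose that $k<m$, or that the digits are canonical and the bases are multiplicatively independent. If $\vartheta<\theta$, then \eqref{eq:optimal} holds for the smooth main term $M=M_\omega$, where $\omega$ is arbitrary if $k<m$ and sufficiently small if $k=m$. If $\vartheta>\theta$, then \eqref{eq:optimal} holds for no smooth main term.
\item[(b)] In all other cases, \eqref{eq:optimal} holds for $M=M_{1/2}$ and some $\vartheta>0$, and it holds for no smooth main term if $\vartheta\ge\kappa+2$.
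\end{enumerate}
\end{thm}

Part~(a) covers every system considered in~\cite{KRW}, and for those systems $k\ge m-1$. Here are some values for canonical digits.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccc}
 \Ba&\{2,3\}&\{2,3\}&\{3,5\}&\{2,3,5\}&\{6,10,15\}&\{3,6\}\\
 d&2&6&2&2&2&2\\\hline
 k&1&2&1&2&1&1\\
 \theta&1&\frac1{2\log3}&\frac{\log2}{\log5}&\frac1{2\log5}&\frac{\log(\sqrt5-1)}{\log6}&1
\end{array}
\]
For two coprime bases, we also identify the oscillation responsible for the error.

\begin{thm}\label{thm:two}
Let $\Ba$ consist of two coprime integers, and let $k=1$. With $r=e^{-\xi(n)}\sim2\kappa(\log n)/n$, we have
\[
 P(n)=M_{1/2}(n)\Bigl(1+\sum_yG_y(r)e(-ny)+\Oh\bigl(r^\theta(\log n)^{-1/2}\bigr)\Bigr).
\]
The sum is over the critical $y$ with $(k_y,\theta_y)=(1,\theta)$, and each of its terms is $\Oh(r^\theta)$.
\end{thm}

Our last result is an analogue of the monotonicity theorem of Bateman and Erd\H os~\cite{BE}. Write $\Delta P(n)=P(n)-P(n-1)$.

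\begin{thm}\label{thm:mono}
Let $g=1$ and $j\ge1$.
\begin{enumerate}
\item[(a)] If $k\ge2$ or $j<\theta$, then $\Delta^jP(n)>0$ for all large $n$. If $k=1$ and $j>\theta$, then $\Delta^jP(n)$ changes sign infinitely often.
\item[(b)] For two coprime bases greater than $2$ and $\Di=\{0,1\}$, the difference $\Delta P(n)$ changes sign infinitely often.
\item[(c)] For $\Ba=\{3,5\}$, $\Di=\{0,1\}$ and large $n$, we have $\Delta P(n)>0$ if $3\mid n$ and $\Delta P(n)<0$ otherwise.
\end{enumerate}
\end{thm}

Part~(b) proves the first of the two conjectures from~\cite{DLW} mentioned above, and part~(c) refutes the second.

As in~\cite{KRW}, we use Mellin transforms and the saddle-point method. The main new tool is Lemma~\ref{lem:minor}, which shows that $F$ can be large only very close to certain roots of unity.

\section{The Generating Function}\label{sec:gf}

We begin with a standard decomposition of Stanley type. It is valid in rank $1$ as well, so it also applies to the monoids $\Se_q$.

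\begin{lem}\label{lem:monoid}
The set $\Se$ is a finite disjoint union of sets $u\langle\mathcal I\rangle$, where $u\in\Se$ and $\mathcal I\subseteq\Ba$ is multiplicatively independent. Consequently, $|\Se[X]|=\gamma(\log X)^m+\Oh((\log X)^{m-1})$ with $\gamma>0$.
\end{lem}

\begin{proof}
Represent each $h\in\Se$ by its lexicographically smallest exponent vector in $\Z_{\ge0}^{\Ba}$. The set $\mathcal E$ of these vectors is closed under decreasing coordinates. By Dickson's lemma, its complement has finitely many minimal elements; let $J$ bound their coordinates. Whether $(\alpha_p)_p$ lies in $\mathcal E$ depends only on $(\min(\alpha_p,J))_p$. The fibres of this map split $\mathcal E$ into finitely many sets $\alpha+\Z_{\ge0}^{\mathcal I}$. Distinct vectors in $\mathcal E$ give distinct integers, so each $\mathcal I$ is independent. Counting lattice points in simplices gives the asymptotic formula, and $\gamma>0$ because $\Se\supseteq\langle p_1,\dots,p_m\rangle$.
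\end{proof}

The zeros of $A(e^{-t})$ are discrete, have bounded real part and avoid $[0,\infty)$. Hence there are $0<\alpha<\alpha'<\pi/2$ such that no zero lies in the closed sector $|\arg t|\le\alpha'$. In this sector we put
\[
 \lambda(t)=\log A(e^{-t}),\qquad f(t)=\log F(e^{-t})=\sum_{h\in\Se}\lambda(ht).
\]
Near $0$, write $\lambda(t)=\log d+\sum_{j\ge1}\lambda_jt^j$.

\begin{lem}\label{lem:mellin}
The functions $Q$ and $\Psi$ have the properties stated in Section~\ref{sec:main}, and all derivatives of $\Psi$ are bounded for $|\Im x|\le\alpha$. For small $t$ with $|\arg t|\le\alpha$, we have the identity
\begin{equation}\label{eq:exact}
 f(t)=Q(\log1/t)+\Psi(\log1/t)+H(t),\qquad H(t)=\sum_{j\ge1}\lambda_jD(-j)t^j .
\end{equation}
For canonical digits, it holds for all small $t$ with $\Re t>0$.
\end{lem}

\begin{proof}
The first half of the argument follows~\cite[Lemma~1]{KRW}; see~\cite{FGD} for the method. Integration by parts gives $sY(s)=-\int_0^\infty\lambda'(t)t^s\,dt$. So $Y$ extends to $\Re s>-1$, with only a simple pole at $0$ of residue $\log d$. Rotating the path to $\arg t=\pm\alpha'$ shows that $sY(s)=\Oh(e^{-\alpha'|\Im s|})$ for $-\frac12\le\Re s\le1$.

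By Lemma~\ref{lem:monoid}, $D(s)$ is a finite sum of terms $u^{-s}\prod_{p\in\mathcal I}(1-p^{-s})^{-1}$, and $D(s)\sim m!\,\gamma s^{-m}$ at $0$. This gives the degree and leading coefficient of $Q$. It also gives $|D(-j)|\le C^j$, so $H$ converges near $0$. By linearity, we may now replace $\Se$ by one set $u\langle\mathcal I\rangle$.

The non-zero poles $2\pi ij/\log p$ are simple. Baker's theorem~\cite[Theorem~3.1]{Baker} gives $\|j\log p'/\log p\|\ge c|j|^{-C}$ for independent $p,p'$ and $j\ne0$, so the residues of $D$ grow at most polynomially. This proves the assertions on $\Psi$. We shift the Mellin inversion integral for $f$ from $\Re s=1$ to $\Re s=-\frac12$, using horizontal segments that keep a fixed distance from the poles. This shows that the difference $R(t)$ of the two sides of~\eqref{eq:exact} is $\Oh(|t|^{1/2})$.

Let $\nabla_p\phi(t)=\phi(t)-\phi(pt)$ and $\nabla=\prod_{p\in\mathcal I}\nabla_p$. Then $\nabla f(t)=\lambda(ut)$ and $\nabla H(t)=\lambda(ut)-\log d$. Moreover, $\nabla$ annihilates the periodic terms and maps the polynomial term, which has degree $|\mathcal I|$, to a constant. Thus $\nabla R$ is constant, and it is zero because it tends to $0$ with $t$. If $\nabla_p\phi=0$ and $\phi(t)\to0$, then $\phi(t)=\lim_j\phi(t/p^j)=0$. Removing the factors of $\nabla$ one at a time, we obtain $R=0$. For canonical digits, any $\alpha<\pi/2$ is allowed, and the last assertion follows by analytic continuation.
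\end{proof}

\section{Estimating the Tails}\label{sec:tails}

In this section, $r>0$ is small and $L=\log(1/r)$. We study
\[
 \Phi(r,y)=\frac{|F(e(y)e^{-r})|}{F(e^{-r})}=\prod_{h\in\Se}\varphi(hr,hy),\qquad\varphi(x,y)=\frac{|A(e(y)e^{-x})|}{A(e^{-x})}\le1 .
\]
Keeping only the factors with $h\in w\Se$ gives
\begin{equation}\label{eq:shift}
 \Phi(r,y)\le\Phi(wr,wy)\qquad(w\in\Se).
\end{equation}
Put $p=p_1$ and $\Se'=\langle p_2,\dots,p_m\rangle$. The \emph{row} of $v\in\Se'$ is the sequence $v,vp,vp^2,\dots$; different rows are disjoint. Given $y$, call $h\in\Se$ \emph{heavy} if $\|hy\|\ge1/(2p)$, and \emph{light} otherwise. Then
\begin{equation}\label{eq:run}
 \|hp^jy\|=p^j\|hy\|\qquad\text{if $h,hp,\dots,hp^{j-1}$ are light.}
\end{equation}
The first lemma adapts~\cite[Lemmas~2 and~3(a)]{KRW}.

\begin{lem}\label{lem:basic}
\textup{(a)} For $0\le x\le1$, we have $\varphi(x,y)\le\exp(-c\|y\|^2)$.

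\textup{(b)} For fixed $B\ge1$ and $|y|\le Br$, we have $\Phi(r,y)\le\exp(-c_B(y/r)^2L^{m-1})$ with $c_B>0$.
\end{lem}

\begin{proof}
Since $0\in\Di$ and $1$ is an integer combination of the digits,
\[
 1-\varphi(x,y)^2=\sum_{a,b\in\Di}\frac{e^{-(a+b)x}}{A(e^{-x})^2}\bigl(1-\cos2\pi(a-b)y\bigr)\gg\sum_{a\in\Di}\|ay\|^2\gg\|y\|^2 .
\]
This proves (a). Each of $\gg L^{m-1}$ rows contains an $h$ with $1/(2pBr)<h\le1/(2Br)$. For these we have $\|hy\|\ge|y|/(2pBr)$, and (b) follows.
\end{proof}

The next lemma rests on an idea of Furstenberg~\cite{Furstenberg}: a non-lacunary semigroup spreads a small non-zero number over the whole circle.

\begin{lem}\label{lem:minor}
For all $K>0$ and $0<\delta<1$, there is a $B\ge1$ with the following property. If $X$ is large in terms of $K$ and $\delta$, and $\Se[X]$ has at most $K(\log X)^{m-1}$ heavy elements, then $\|uy\|\le Bu/X$ for some $u\in\Se[X^\delta]$.
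\end{lem}

\begin{proof}
We proceed in two steps.

\smallskip\noindent\textbf{A.} \emph{There are $\delta'=\delta'(K,\delta)>0$ and $u\in\Se[X^\delta]$ such that $\beta=\|uy\|\le X^{-\delta'}$.}

There are $\gg_\delta(\log X)^{m-1}$ rows with $v\le X^{\delta/2}$. One of them has at most $K'=K'(K,\delta)$ heavy elements up to $X$. Among its elements $vp^i$ with $p^i\le X^{\delta/2}$, there are therefore $j$ consecutive light ones, where $p^j\ge X^{\delta'}$ and $\delta'=\delta/(4K'+4)$. Let $u$ be the first of them and apply~\eqref{eq:run}.

\smallskip\noindent\textbf{B.} \emph{If $B=p^J$ and $J$ is large in terms of $K$ and $\delta$, then $\beta\le Bu/X$.}

Suppose that $\beta>Bu/X$. Let $\mathcal V$ be the set of products $p_2^{i_2}\cdots p_m^{i_m}$ with all exponents less than $I=\lfloor\delta'\log X/\log(p_2\cdots p_m)\rfloor$. For $v\in\mathcal V$ we have $0<v\beta\le1$, so there is an $i(v)\ge0$ with
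\[
 vp^{i(v)}\beta=p^{x(v)},\qquad0\le x(v)<1 .
\]
For $v\in\mathcal V$ and $0\le j<J$, the numbers $h=uvp^{i(v)+j}$ are distinct. They satisfy $h<uB/\beta<X$ and $\|hy\|=\|p^{j+x(v)}\|$. The set of $x\in[0,1)$ with $\|p^{j+x}\|\ge\frac14$ is a finite union of intervals of total length
\[
 \frac1{\log p}\sum_{p^j\le a<p^{j+1}}\log\frac{a+3/4}{a+1/4}\ge\frac1{\log p}\sum_{p^j\le a<p^{j+1}}\frac1{4a}\ge\frac14 .
\]
When $i_3,\dots,i_m$ are fixed, $x(v)$ runs through a translate of the sequence $i_2\log p_2/\log p$ modulo $1$. The multiples of an irrational number are equidistributed, uniformly in the translation. So for $X$ large in terms of $J$ and $\delta'$, each $j$ gives at least $I^{m-1}/5$ heavy elements. If $J$ is large enough, then $JI^{m-1}/5>K(\log X)^{m-1}$, a contradiction.
\end{proof}

Lemma~\ref{lem:minor} leaves only the neighbourhoods of fractions. Those outside $\Ra$ can be moved to critical ones.

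\begin{lem}\label{lem:reduce}
Let $y\notin\Ra$ be a fraction whose denominator $q$ divides an element of $\Se$. Then $wy$ is critical for some $w\in\Se$ with $w\le q^C$.
\end{lem}

\begin{proof}
Some prime factor of $q$ fails to divide some base $p'$. After multiplying $y$ by $(p')^{\lfloor\log_2q\rfloor}$, the denominator $q'$ is greater than $1$ and coprime to $p'$. As long as a base $p''$ satisfies $1<\gcd(p'',q')<q'$, multiply by $p''$. Each step replaces $q'$ by a proper divisor greater than $1$, so there are at most $\log_2q$ steps. In the end, every base is divisible by $q'$ or coprime to it. The base $p'$ is coprime to $q'$. Not all bases are, since $q'$ divides an element of $\Se$.
\end{proof}

\begin{lem}\label{lem:critical}
Let $y_0$ be critical and $B$ fixed, and let $r\to0$.
\begin{enumerate}
\item[(a)] We have $\Phi(r,y)\le\exp(-(\theta_{y_0}+o(1))L^{k_{y_0}})$ uniformly for $|y-y_0|\le Br$.
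\item[(b)] We have $\Phi(r,y_0)\ge\exp(-(\theta_{y_0}+o(1))L^{k_{y_0}})$ along some sequence of values $r$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $q$ be the denominator of $y_0$. All sums below run over $h\in\Se_q$. Lemma~\ref{lem:monoid} and partial summation give
\begin{equation}\label{eq:sums}
 \sum_{hr\le1}hr+\sum_{hr>1}e^{-hr}=\Oh(L^{\nu-1}),\qquad\sum_{hr\le1}\log\frac1{hr}\sim\frac{\gamma_qL^{\nu+1}}{\nu+1}.
\end{equation}
The elements of $\Se_q[X]$ are asymptotically equidistributed in $\mathcal U_q$. Indeed, multiplication by a fixed $u\in\Se_q$ maps the class $b$ in $\Se_q[X/u]$ injectively into the class $ub$ in $\Se_q[X]$, and $|\Se_q[X/u]|\sim|\Se_q[X]|$. By Galois conjugation, $A$ has the same order $\mu\ge0$ at all points $e(hy_0)$. For $hr\le1$ and $|y-y_0|\le Br$, we thus have
\[
 \varphi(hr,hy)\le\frac{|A(e(hy_0))|}{d}\,e^{\Oh(hr)}\quad\text{if }\mu=0,\qquad\varphi(hr,hy)=\Oh((hr)^\mu)\quad\text{if }\mu\ge1 .
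\]
Multiplying these bounds proves (a).

For (b), note that $-\log\Phi(r,y_0)=-\sum_h\log\varphi(hr,hy_0)$, because $q$ divides all other elements of $\Se$. The function $-\log\varphi(x,by_0)$ has at most finitely many singularities on $x>0$, all logarithmic. Hence the average $\psi_b(x)=-\int_1^2\log\varphi(ux,by_0)\,du$ is $\Oh(e^{-x})$ for $x\ge1$. For $x\le1$, it equals $\log(d/|A(e(by_0))|)+\Oh(x)$ if $\mu=0$, and $\mu\log(1/x)+\Oh(1)$ otherwise. By~\eqref{eq:sums} and equidistribution,
\[
 -\int_1^2\log\Phi(ur,y_0)\,du=\sum_h\psi_h(hr)\sim\theta_{y_0}L^{k_{y_0}}.
\]
So every interval $[r,2r]$ contains a suitable value.
\end{proof}

Given $\delta$ and $B$, a \emph{major arc} is an interval $|y-y_0|\le Br$ in $\mathbb R/\Z$ whose centre $y_0$ is a fraction with a denominator that is at most $r^{-\delta}$ and divides an element of $\Se$.

\begin{lem}\label{lem:arcs}
For $K>0$ and sufficiently small $\delta>0$, there is a $B\ge1$ such that the following holds for small $r$.
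\begin{enumerate}
\item[(a)] Outside the major arcs, $\Phi(r,y)\le\exp(-KL^{m-1})$.
\item[(b)] On a major arc with $y_0\notin\Ra$, we have $\Phi(r,y)\le\exp(-(\theta-C\delta)L^k)$, where $C$ depends only on $\Ba$ and $\Di$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:basic}(a), each heavy $h\le1/r$ contributes a factor of at most $e^{-c}$. So (a) follows from Lemma~\ref{lem:minor} with $X=1/r$ and $K/c$ in place of $K$. For (b), Lemma~\ref{lem:reduce} gives a $w\le r^{-C\delta}$ such that $wy_0$ is critical. We have $|wy-wy_0|\le Bwr$ and $\log(1/(wr))\ge(1-C\delta)L$. Now apply~\eqref{eq:shift} and Lemma~\ref{lem:critical}(a).
\end{proof}

If $k=m$, we need a stronger bound. In this case $g=1$, and every critical $y$ satisfies $\nu=m-1$ and $A(e(y))=0$. These zeros provide the additional saving.

\begin{lem}\label{lem:degenerate}
Let $k=m$, fix $0<\omega'\le\frac23$, and let $\|y\|\ge r^{\omega'}$.
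\begin{enumerate}
\item[(a)] We have $\Phi(r,y)\le\exp(-cL^m)$.
\item[(b)] For canonical digits and independent bases, we have $\theta=\gamma\log\min\Ba<\kappa$ and
\[
 \Phi(r,y)\le\exp\bigl(-\theta(1-(\omega')^m)L^m+\Oh(L^{m-1})\bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) For every critical $y_1$, all $x\ge0$ and all real $\beta$,
\begin{equation}\label{eq:zero}
 \varphi(x,y_1+\beta)=\Oh(x+|\beta|).
\end{equation}
Put $X=1/r$ and fix a small $\delta\le\frac18$. Suppose first that $\|vy\|\le X^{-3/4}$ for some $v\in\Se'[X^\delta]$. Then $|y-y_0|\le X^{-3/4}$ with $vy_0\in\Z$, and $y_0\notin\Z$ because $\|y\|\ge X^{-2/3}$. By Lemma~\ref{lem:reduce}, there is a $w\le X^{1/4}$ such that $wy_0$ is critical, say with denominator $q$. For each of the $\gg L^{m-1}$ elements $h\in\Se_q[X^{1/4}]$, \eqref{eq:zero} gives $\varphi(whr,why)=\Oh(X^{-1/4})$. This proves the bound.

Otherwise, \eqref{eq:run} shows that the row of each $v\in\Se'[X^\delta]$ has a heavy element below $X^{7/8}$. Split the part of the row from this element up to $X$ into blocks $h,hp,\dots,hp^j$ in which exactly the first element is heavy. Taken over all these rows, the blocks have total length $\gg L^m$. We claim that each block admits a bounded $w\in\Se$ with
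\[
 \varphi(whr,why)\le e^{-c(j+1)}.
\]
For bounded $j$, take $w=1$ and use Lemma~\ref{lem:basic}(a). For large $j$, we have $hr\le p^{-j}$ and, by~\eqref{eq:run}, $\|hpy\|\le p^{-j}$. Thus $hy=a/p+\Oh(p^{-j})$, where $p\nmid a$ since $h$ is heavy. Lemma~\ref{lem:reduce} gives a bounded $w$ such that $wa/p$ is critical, and the claim follows from~\eqref{eq:zero}. Each element of $\Se$ occurs as $wh$ for a bounded number of blocks, so multiplying the bounds proves~(a).

(b) Every prime factor of a base is a critical denominator. As $\nu=m-1$, it divides only one base, so the bases are pairwise coprime. Then $1/p_j$ is critical, whence $p_j\mid d$. Therefore $b=p_1\cdots p_m$ divides $d$. For $1<q\mid p_j$ we have $\gamma_q=m\gamma\log p_j$ and $\mu=1$. This gives the value of $\theta$, and $\theta<\gamma\log d=\kappa$.

Now $A(z)$ is the product of $(1-z^b)/(1-z)$ and a polynomial with non-negative coefficients. Dropping the latter and telescoping, we find
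\[
 \Phi(r,y)\le\prod_{v\in\Se\setminus b\Se}\frac{1-e^{-vr}}{|1-e(vy)e^{-vr}|}\le\prod_{v\in\Se\setminus b\Se}\min\Bigl(1,\frac{vr}{2\|vy\|}\Bigr).
\]
Let $\Te_j$ consist of those $v\in\Se[1/r]$ that are divisible by all bases except $p_j$, but not by $p_j$. These sets are disjoint and have $\Oh(L^{m-1})$ elements. For $v\in\Te_j$, \emph{mark} the elements $vp_j^i\le1/r$ with $i\ge1$ and $p_j^i\|vy\|\ge\frac12$. If there are $n_v$ of them, then the factor belonging to $v$ is at most $p_j^{1-n_v}$.

Suppose that $h=\prod_jp_j^{i_j}\in b\Se$ is at most $1/r$ and is never marked. For each $j$, the number $hy$ is then at distance less than $\frac12$ from a multiple of $p_j^{i_j}$. This multiple is the same integer for all $j$, so it is divisible by $h$. Hence $\|y\|<1/(2h)$, and so $h<r^{-\omega'}$. It follows that $\sum_vn_v\ge\gamma(1-(\omega')^m)L^m-\Oh(L^{m-1})$, which proves the bound.
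\end{proof}

\section{The Singular Series}\label{sec:singular}

We turn to the fractions in $\Ra$. In this section we assume $g>1$, so that $k=1$.

\begin{lem}\label{lem:sigma}
Let $y\in\Ra$ have denominator $q>1$.
\begin{enumerate}
\item[(a)] For every $K$, we have $\sigma(y)=\Oh_K(q^{-K})$.
\item[(b)] The order $\theta_y$ is finite, and $G_y(t)=\sigma(y)+\Oh((q^C|t|)^\theta)$ for $|t|\le q^{-C}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Apply Lemma~\ref{lem:minor} with $X=q^2$ and $\delta=\frac14$. For $u\le q^{1/2}$ and large $q$, we have $\|uy\|\ge1/q>Bu/X$. So the number of heavy elements exceeds any fixed multiple of $\log q$ once $q$ is large. Now use Lemma~\ref{lem:basic}(a) with $x=0$.

(b) A product of at least $\log_2q$ bases is divisible by $q$. Hence $G_y$ is a finite product over certain $h\le q^{C_1}$. For small $h|t|$, the factor belonging to $h$ is holomorphic and has modulus at most $1+\Oh(h|t|)$. So $G_y$ is holomorphic and uniformly bounded for $|t|\le q^{-C}$. It is not constant, since $|G_y(0)|=|\sigma(y)|<1$ while $G_y(t)\to1$ as $t\to+\infty$. The Schwarz lemma and $\theta_y\ge\theta$ complete the proof.
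\end{proof}

\begin{lem}\label{lem:local}
There is an $N$ such that $\Sing(n)\asymp1$ if $n$ is congruent modulo $N$ to a representable integer, and $\Sing(n)=0$ otherwise.
\end{lem}

\begin{proof}
Choose the digits $a_h$ independently and uniformly from $\Di$. For $\Te\subseteq\Se$, the series $V_\Te=\sum_{h\in\Te}a_hh$ converges in the ring $\Z_g$ of $g$-adic integers, whose character group is $\Ra$. The characteristic function of $V_\Se$ is $\sigma$. By Lemma~\ref{lem:sigma}(a), $V_\Se$ has the continuous density $\Sing$ with respect to Haar measure. We construct a set $\Te$ for which $V_\Te$ is nearly uniform on a subgroup.

Let $J$ be large. For a prime $\ell\mid g$, the numbers $u_\ell=p_1^{\ord_\ell p_2}$ and $w_\ell=p_2^{\ord_\ell p_1}$ are distinct and have the same $\ell$-adic valuation. Put
\[
 \mathcal Z=\Bigl\{\prod_{\ell\mid g}u_\ell^{i_\ell}w_\ell^{J-i_\ell}:0\le i_\ell\le J\Bigr\},\qquad N=\prod_{\ell\mid g}\ell^{\min_{z\in\mathcal Z}\ord_\ell z},\qquad\Te=\mathcal Z\Se .
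\]
All elements of $\Te$ are divisible by $N$. Changing $i_\ell$ does not change $\ord_\ell z$, so for each $\ell$ there are at least $J$ elements $z\in\mathcal Z$ with $\ell\nmid z/N$.

Let $\sigma^*$ be the characteristic function of $V_\Te/N$, and let $y\in\Ra$ have denominator $q>1$. Let $\ell$ be the prime belonging to the largest prime power that divides $q$. For at least $J$ elements $z\in\mathcal Z$, the denominator of $(z/N)y$ lies between $q^{1/g}$ and $q$. The factors indexed by these $z$ give $|\sigma^*(y)|\le e^{-cJ/q^2}$. For one such $z$, the factors indexed by $z\Se$ give $|\sigma^*(y)|\le|\sigma((z/N)y)|=\Oh(q^{-3})$, uniformly in $J$. By dominated convergence, we can fix $J$ such that $\sum_{y\ne0}|\sigma^*(y)|\le\frac12$.

The density of $V_\Te$ is then continuous, lies in $[N/2,3N/2]$ on $N\Z_g$ and vanishes elsewhere. We add the independent variable $V_{\Se\setminus\Te}$, which is congruent to $V_\Se$ modulo $N$, and obtain
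\[
 \tfrac N2\,\mathbb P(V_\Se\equiv n\bmod N)\le\Sing(n)\le\tfrac{3N}2\,\mathbb P(V_\Se\equiv n\bmod N).
\]
This event involves only finitely many digits. So its probability is positive exactly when the class of $n$ contains a representable integer.
\end{proof}

\section{Application of the Saddle-Point Method}\label{sec:saddle}

For large $n$, let $\xi=\xi(n)$ and $r=e^{-\xi}$, so that $L=\xi\sim\log n$ and $nr=Q'(\xi)$. Cauchy's formula reads
\begin{equation}\label{eq:cauchy}
 P(n)=\int_{\mathbb R/\Z}F(e(y)e^{-r})e^{nr}e(-ny)\,dy .
\end{equation}
The part with $\|y\|\le n^{-\omega}$ is $M_\omega(n)$. The integrand has modulus $W\Phi(r,y)$, where $W=e^{nr}F(e^{-r})$. By Lemma~\ref{lem:mellin},
\begin{equation}\label{eq:W}
 M_0(n)\asymp WrL^{-(m-1)/2}.
\end{equation}
Let $I(y_0)$ be the contribution of the major arc around $y_0$. We first expand $I(0)$. We then show that the other arcs centred in $\Ra$ multiply it by the singular series, and that the rest of the circle is small.

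\begin{lem}\label{lem:saddle}
For fixed $B$ and $J$, we have $I(0)=M_0(n)\bigl(1+\sum_{1\le j<J}\Psi_j(\xi)\xi^{-j}+\Oh(\xi^{-J})\bigr)$, where the $\Psi_j$ are polynomials in the derivatives of $\Psi$ and do not depend on $B$.
\end{lem}

\begin{proof}
Put $\eta=Q'(\xi)^{-1/2}$ and substitute $t=r-2\pi iy=r(1+i\eta w)$. By Lemma~\ref{lem:basic}(b), we have $\Phi(r,y)\le e^{-cw^2}$ on the arc. So the range $|w|>\log\xi$ contributes $\Oh(M_0(n)\xi^{-J})$. In the remaining range, write $\log(1/t)=\xi+z$ with $z=-\log(1+i\eta w)$. Lemma~\ref{lem:mellin} gives
\[
 nt+f(t)=Q(\xi)+Q'(\xi)+\Psi(\xi)-\frac{w^2}2+R+\Oh(r),
\]
where
\[
 R=\sum_{j\ge3}\frac{(-iw)^j}j\eta^{j-2}+\sum_{j=2}^m\frac{Q^{(j)}(\xi)}{Q'(\xi)}\frac{z^j}{j!\,\eta^2}+\Psi(\xi+z)-\Psi(\xi)=\Oh\bigl(\xi^{-1/2}(\log\xi)^3\bigr).
\]
Hence
\[
 \frac{I(0)}{M_0(n)}=\frac1{\sqrt{2\pi}}\int_{|w|\le\log\xi}e^{-w^2/2}e^R\,dw+\Oh(\xi^{-J}).
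\]
Expand $e^R$ in powers of $\eta=\Oh(\xi^{-1/2})$ and of the ratios $Q^{(j)}(\xi)/Q'(\xi)=\Oh(\xi^{-1})$. The constant term is $1$, and the coefficients are polynomials in $w$ and the derivatives of $\Psi$ at $\xi$. These derivatives are bounded, so truncation after total degree $2J$ leaves an error $\Oh(\xi^{-J})$. We may then integrate over all real $w$. Since $R$ is invariant under $(\eta,w)\mapsto(-\eta,-w)$, the odd powers of $\eta$ integrate to zero. Finally, $\eta^2$ and the ratios are power series in $1/\xi$ without constant term.
\end{proof}

\begin{lem}\label{lem:circle}
Let $0<\eps<\theta$ and $E=\exp(-(\theta-\eps)L^{\min(k,m-1)})$. Take $K=\theta+3$ and a sufficiently small $\delta<\omega/2$ in Lemma~\ref{lem:arcs}. Then
\[
 P(n)=\Sing(n)I(0)+\Oh(M_0(n)E),\qquad M_\omega(n)=I(0)+\Oh\bigl(M_0(n)e^{-(\theta+1)L^{m-1}}\bigr).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:arcs}(a) and~\eqref{eq:W}, the integral of $W\Phi$ outside the major arcs is $\Oh(M_0(n)e^{-(\theta+1)L^{m-1}})$. The non-zero centres satisfy $\|y_0\|\ge r^\delta$, so the interval $\|y\|\le n^{-\omega}$ contains the arc around $0$ and meets no other. This proves the second formula.

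The major arcs are disjoint, and there are at most $r^{-2\delta}$ of them. By Lemma~\ref{lem:arcs}(b), those with $y_0\notin\Ra$ contribute $\Oh(Wr^{1-2\delta}e^{-(\theta-C\delta)L^k})=\Oh(M_0(n)E)$. This settles the case $g=1$.

If $g>1$, then $k=1$. For a centre $y_0\in\Ra$, Lemma~\ref{lem:sigma}(b) gives, with $t=r-2\pi iy$,
\[
 I(y_0)=e(-ny_0)\int_{-Br}^{Br}G_{y_0}(t)F(e^{-t})e^{nt}\,dy=\sigma(y_0)e(-ny_0)I(0)+\Oh\bigl(Wr^{1+(1-C\delta)\theta}\bigr).
\]
The errors add up to $\Oh(M_0(n)E)$. By Lemma~\ref{lem:sigma}(a), the terms of $\Sing(n)$ with denominator greater than $r^{-\delta}$ add up to $\Oh(E)$.
\end{proof}

\section{The Number of Representations}\label{sec:number}

\begin{proof}[Proof of Theorem~\ref{thm:expansion} and Corollary~\ref{cor:explicit}]
The first assertion of the theorem is Lemma~\ref{lem:local} if $g>1$, and it is trivial if $g=1$. On the classes where $\Sing\asymp1$, the expansion follows from Lemmas~\ref{lem:saddle} and~\ref{lem:circle}. On the other classes, both sides vanish.

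Each iteration of $\xi=\log n-\log Q'(\xi)$ reduces the error by a factor $\Oh(1/\log n)$. This yields
\[
 \xi=\log n-(m-1)\log\log n-\log(m\kappa)+\sum_{j=1}^{m-1}\frac{\pi_j(\log\log n)}{(\log n)^j}+o\bigl((\log n)^{1-m}\bigr)
\]
with polynomials $\pi_j$, where $\pi_1$ is linear. We insert this into $\log M_0(n)$ and use that $\Psi'$ is bounded. This proves the corollary. The term~\eqref{eq:next} is the quadratic term in the binomial expansion of $\kappa(\log n-(m-1)\log\log n)^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
For $k<m$, the estimate~\eqref{eq:optimal} with $\vartheta<\theta$ follows from Lemma~\ref{lem:circle}. For $k=m$, we have
\[
 |P(n)-M_\omega(n)|\le W\sup_{\|y\|\ge n^{-\omega}}\Phi(r,y),\qquad W=M_0(n)e^{\Oh(L)},
\]
and Lemma~\ref{lem:degenerate} with $\omega'=4\omega/3$ gives the asserted estimates. We divide the rest of the proof into four steps.

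\smallskip\noindent\textbf{A.} \emph{The function $M_\omega$ is a smooth main term.}

Lemmas~\ref{lem:saddle} and~\ref{lem:circle} show that $M_\omega(n)\sim M_0(n)$. For large $\Re x$, the map $\xi\mapsto\log x-\log Q'(\xi)$ is a contraction of the disc $|\xi-\log x|\le\frac12\log|x|$. So $\xi(x)$ extends holomorphically, with $\xi'(x)=\Oh(1/|x|)$. Write
\[
 M_\omega(x)=x^{-\omega}\int_{-1}^1F(e^{-t(x)})e^{xt(x)}\,dv,\qquad t(x)=\frac{Q'(\xi(x))}x-2\pi ivx^{-\omega}.
\]
If $u=\Re x$ and $|\Im x|<u^{\omega/2}$, then $t(x)-t(u)=o(1/u)$ and $xt(x)-ut(u)=o(1)$. Thus $\Re t(x)\ge r/2$, where $r=e^{-\xi(u)}$. So $M_\omega$ is holomorphic in this region, and $|M_\omega(x)|\ll e^{ur}F(e^{-r/2})\le\exp(C(\log u)^m)$.

\smallskip
Now let $M$ be any smooth main term, and let $r\to0$ be a free parameter again. Fix a large $x_1\in\frac12+\Z$ and put $T(y)=\sum_{n>x_1}M(n)e(ny)e^{-nr}$.

\smallskip\noindent\textbf{B.} \emph{If $\|y\|\ge1/q$ with $q\ge2$, then $|T(y)|\le\exp(C(\log q)^m)$, uniformly in $r$.}

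We use Lindel\"of's summation method~\cite{Lindelof}. For $0<y<1$, the residue theorem gives
\[
 T(y)=\int M(x)e^{-rx}\frac{e(xy)}{e(x)-1}\,dx,
\]
taken along the boundary of the region $\Re x\ge x_1$, $|\Im x|\le\frac12(\Re x)^\rho$. The factor $e^{-rx}$ allows us to close the contour by vertical segments through half-integers. On the boundary, the fraction is $\Oh(e^{-2\pi|\Im x|/q})$. Therefore
\[
 |T(y)|\ll1+\int_{x_1}^\infty\exp\bigl(C(\log u)^m-\pi u^\rho/q\bigr)\,du .
\]
The range $u\le q^{2/\rho}$ satisfies the claimed bound. Beyond it we have $u^\rho/q\ge u^{\rho/2}$, so the rest is $\Oh(1)$.

\smallskip\noindent\textbf{C.} \emph{In case \textup{(a)}, the estimate \eqref{eq:optimal} fails for $\vartheta>\theta$.}

Suppose that it holds with $\vartheta=\theta+2\eps$. If $k=m$, we may assume $\vartheta<\kappa$ by Lemma~\ref{lem:degenerate}(b). Put $F_0=F(e^{-r})$ and $E=\exp(-(\theta+\eps)L^k)$. Since $\log F_0\sim\kappa L^m$, we have $F_0E\ge\exp(cL^m)$.

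As $P(0)=1$ and $M_0(n+1)\sim M_0(n)$, Theorem~\ref{thm:expansion} gives $|M(n)|\ll P(N\lceil n/N\rceil)$. Hence
\begin{equation}\label{eq:abs}
 \sum_{n>x_1}|M(n)|e^{-nr}=\Oh(F_0).
\end{equation}
We claim that $\sum_{n>x_1}|M(n)|e^{-\vartheta(\log n)^k}e^{-nr}=\Oh(F_0E)$. For the terms with $n\ge r^{\delta-1}$, where $\delta$ is small, this follows from~\eqref{eq:abs}. The other terms add up to at most $\exp((\kappa(1-\delta)^m+o(1))L^m)$ if $k<m$, and to at most $\exp((\kappa-\vartheta+o(1))L^m)$ if $k=m$. This proves the claim.

Summing~\eqref{eq:optimal}, we now obtain, for any fixed fraction $y_0$,
\[
 F(e(y_0)e^{-r})=\sum_{y\in\Ra}\sigma(y)T(y_0-y)+\Oh(F_0E).
\]
By step~B, the terms with $y\ne y_0$ and denominator at most $r^{-\delta}$ contribute $\Oh(F_0E)$ if $\delta$ is small. Larger denominators occur only if $g>1$, and then $k=1$. By Lemma~\ref{lem:sigma}(a) and~\eqref{eq:abs}, they also contribute $\Oh(F_0E)$. The choice $y_0=0$ gives $T(0)=F_0(1+\Oh(E))$. It follows that
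\[
 G_{y_0}(r)=\Oh(E)\quad(y_0\notin\Ra),\qquad G_{y_0}(r)=\sigma(y_0)+\Oh(E)\quad(y_0\in\Ra).
\]
Choose $y_0$ with $(k_{y_0},\theta_{y_0})=(k,\theta)$. The first alternative contradicts Lemma~\ref{lem:critical}(b), and the second contradicts the definition of $\theta_{y_0}$.

\smallskip\noindent\textbf{D.} \emph{If $k=m$, the estimate \eqref{eq:optimal} fails for $\vartheta\ge\kappa+2$.}

Otherwise $|P(n)-M(n)|\le\exp(-(\log n)^m)$ for large $n$, and a classical argument for integer-valued functions applies. Let $J=\lceil C_1(\log X)^{m-1}\rceil$ with $C_1$ large. Cauchy's estimate in the region~\eqref{eq:region} gives
\[
 |M^{(J)}(x)|\le J!\,(2X^{-\rho})^J\exp(C(\log X)^m)=o(1)\qquad(X\le x\le4X).
\]
Since also $2^J\exp(-(\log X)^m)=o(1)$, the $J$-th differences of $P$ within $[X,4X]$ are $o(1)$. They are integers, so they vanish. Thus $P$ agrees with a polynomial of degree less than $J$ on this interval. The polynomials for $X$ and $2X$ coincide because the intervals overlap. So $P$ is eventually a polynomial, contrary to Theorem~\ref{thm:expansion}.
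\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We refine the proof of Lemma~\ref{lem:circle}. The critical fractions are the non-integers whose denominator divides a base. By Lemma~\ref{lem:critical}(a), the arcs around those with $(k_y,\theta_y)\ne(1,\theta)$ contribute $\Oh(M_0(n)r^{\theta+c})$.

Let $y_0\ne0$ be a centre that is not critical. By coprimality, the $h\in\Se$ with $hy_0\in\Z$ form a set $u\Se$, where $u\le r^{-C\delta}$. We can write $u=wpp'$ with $w\in\Se$ and two bases $p,p'$, which may be equal. Then $wpy_0$ is critical. If $h$ is a power of the base other than $p$, then $wh\notin wp\Se$ and $\|why_0\|\ge1/(pp')$. On the arc, we therefore have $\|why\|\ge1/(2pp')$ for $\gg L$ such $h$ with $whr\le1$. Lemmas~\ref{lem:basic}(a) and~\ref{lem:critical}(a) give
\[
 \Phi(r,y)\le r^c\,\Phi(wpr,wpy)\le r^{\theta+c-C\delta},
\]
with $c$ independent of $\delta$. For small $\delta$, all these arcs together contribute $\Oh(M_0(n)r^{\theta+c/2})$.

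Finally, let $(k_{y_0},\theta_{y_0})=(1,\theta)$, where the denominator of $y_0$ divides $p_1$, say. Then
\[
 \Phi(r,y_0+y)=\Phi(p_1r,p_1y)\prod_{j\ge0}\varphi\bigl(p_2^jr,p_2^j(y_0+y)\bigr).
\]
For $|y|\le Br$ and $p_2^jr\le1$, the $j$-th factor is at most $d^{-1}|A(e(p_2^jy_0))|(1+\Oh(p_2^jr))$. The sequence $e(p_2^jy_0)$ is periodic, so the product over $j$ is $\Oh(r^\theta)$. The same estimate shows that $G_{y_0}(t)=\Oh(r^\theta)$ in the disc $|t-r|\le r\sin\alpha$. Here the denominators of $G_{y_0}$ are bounded away from $0$, and the factors with $p_2^jr>1$ are $1+\Oh(\exp(-cp_2^jr))$. Write $t=r-2\pi iy=r(1+i\tau)$. We use Cauchy's estimate for small $|\tau|$, the triangle inequality otherwise, and Lemma~\ref{lem:basic}(b) in both cases. This gives
\[
 F(e(y_0)e^{-t})-G_{y_0}(r)F(e^{-t})=\Oh\bigl(F(e^{-r})r^\theta|\tau|e^{-c\tau^2L}\bigr)
\]
on the whole arc. Hence $I(y_0)=G_{y_0}(r)e(-ny_0)I(0)+\Oh(Wr^{1+\theta}/L)$, and~\eqref{eq:W} completes the proof.
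\end{proof}

\section{Monotonicity}\label{sec:mono}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
(a) The generating function of $\Delta^jP$ is $(1-z)^jF(z)$. We insert the bounded factor $(1-z)^j$ into~\eqref{eq:cauchy}. On the arc around $0$, it is $\Oh(r^j)$, and it is $r^j(1+o(1))$ in the range $|w|\le\log\xi$ of Lemma~\ref{lem:saddle}. So this arc contributes $(1+o(1))r^jM_0(n)$. The rest of the circle was bounded in absolute value in Lemma~\ref{lem:circle}, and we may increase $K$ there. It contributes $o(r^jM_0(n))$ if $k\ge2$ or $j<\theta$.

Now let $k=1$ and $j>\theta$. If $\Delta^jP(n)\ge0$ for all large $n$, then $|1-z|^j|F(z)|\le(1-|z|)^jF(|z|)+\Oh(1)$ for $|z|<1$. This implies $\Phi(r,y)=\Oh(r^j)$ for all critical $y$, contrary to Lemma~\ref{lem:critical}(b). If $\Delta^jP(n)\le0$ for all large $n$, then $P$ grows at most polynomially, which is also false.

(b) One of the bases has an odd prime factor $\ell$; let $p'>2$ be the other base. Since $\prod_{a=1}^{\ell-1}|1+e(a/\ell)|=1$, we have $k=1$, and the mean of the numbers $\theta_{a/\ell}$ is $\log2/\log p'<1$. Hence $\theta<1$, and (a) applies.

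(c) Here $\theta_{\pm1/3}=\log2/\log5$ and $\theta_{a/5}=\log2/\log3$, so only $\pm\frac13$ occur in Theorem~\ref{thm:two}. Put $\zeta=e(1/3)$ and repeat the proof of that theorem with the factor $1-z$. The arc around $0$ contributes $\Oh(rM_0(n))$, so
\[
 \Delta P(n)=M_0(n)\Bigl(2\Re\bigl((1-\zeta)\zeta^{-n}G_{1/3}(r)\bigr)+o(r^\theta)\Bigr),\qquad G_{1/3}(r)=\prod_{j\ge0}\frac{1+\zeta^{(-1)^j}e^{-5^jr}}{1+e^{-5^jr}} .
\]
The product shows that $|G_{1/3}(r)|\asymp r^\theta$ and $\arg G_{1/3}(r)=\sum_{j\ge0}(-1)^j\psi(5^jr)$, where $\psi(x)=\arg(1+\zeta e^{-x})$ decreases strictly from $\pi/3$ to $0$. We pair consecutive terms of this series in the two possible ways. Each pairing contains a difference $\psi(x)-\psi(5x)$ with $1\le x\le25$, so $c\le\arg G_{1/3}(r)\le\pi/3-c$. As $\arg(1-\zeta)=-\pi/6$, the argument of $(1-\zeta)\zeta^{-n}G_{1/3}(r)$ is within $\pi/6-c$ of $-2\pi n/3$. Its cosine is thus bounded away from $0$, and it is positive exactly when $3\mid n$.
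\end{proof}

\section{Conclusion}\label{sec:conclusion}

For every multi-base system of rank at least two, we have found the complete asymptotic expansion of $P(n)$ and the exact power $k$ of $\log n$ in the best possible error term. The constant in front of $(\log n)^k$ is determined as well, with one exception: we have not found it when $k=m$ and, in addition, the digits are not canonical or the bases are dependent. In that case $A(e(y))$ vanishes at every critical fraction, and other points of the unit circle compete with the critical ones on the same scale.

\end{document}
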